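\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\powerw}{\mathcal{P}(\omega)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\OCA}{\mathbf{OCA}}
\newcommand{\PFA}{\mathbf{PFA}}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
  {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{ (#3)}}
\theoremstyle{theorem}
\newtheorem{ques}{Question}[section]
\newtheorem{lemma}[ques]{Lemma}
\newtheorem{thm}[ques]{Theorem}
\newtheorem{coro}[ques]{Corollary}

\title{Weak $P$-sets, OK-sets and reversible filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed subspace of $\beta\omega$ is homeomorphic to a nowhere dense weak $P$-set of $\omega^*$, provided that $\cc<\aleph_\omega$ or that $0^\sharp$ does not exist. The copy can be chosen with a hereditarily reversible filter of neighborhoods. The corresponding statement for Kunen's OK-sets can fail: under $\OCA+\MA$, every $\omega_1$-OK copy of $\omega^*$ in $\omega^*$ is clopen. Hence the existence of a nowhere dense $\cc$-OK copy of $\omega^*$ is independent of ZFC, which settles a problem of Hart and van Mill. We also answer a question of Dow and Hern\'andez-Guti\'errez on reversible filters generated by towers.
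\end{abstract}

\maketitle

\section{Introduction}

Following \cite{RW}, call a space reversible if all of its continuous self-bijections are homeomorphisms. A free filter $\filt$ on $\omega$ determines a countable space $\xi(\filt)=\omega\cup\{\filt\}$, whose only non-isolated point has the neighborhoods $A\cup\{\filt\}$ with $A\in\filt$. It also determines a closed subset $K_\filt$ of $\omega^*=\beta\omega\setminus\omega$, the set of ultrafilters that extend it. The filter is called reversible if $\xi(\filt)$ is, and hereditarily reversible if all subspaces of $\xi(\filt)$ are.

Dow and Hern\'andez-Guti\'errez \cite{DH} asked which closed subspaces of $\beta\omega$ are homeomorphic to $K_\filt$ for a reversible $\filt$. They singled out the case where $K_\filt$ is required to be a weak $P$-set, that is, to miss the closure of each countable subset of its complement. In this case they obtained the extremally disconnected (ED) continuous images of $\omega^*$.

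To go further one has to face a more basic problem: which spaces are homeomorphic to weak $P$-sets of $\omega^*$ at all? Under CH, every closed subspace of $\beta\omega$ even has a nowhere dense $P$-set copy \cite{BFM}. In ZFC, Kunen \cite{KuWeak} constructed weak $P$-points by giving them the stronger property of being $\cc$-OK. His method was extended to ED spaces by van Mill \cite{vM16}, Simon \cite{Simon} and Dow \cite{DowBN}, and Simon's theorem covers all compact ED spaces of weight at most $\cc$. For a general compact space the method yields only an irreducible preimage. Dow and van Mill \cite{DvM}, building on Dow's non-trivial copy of $\omega^*$ \cite{DowCopy}, were nevertheless able to find a nowhere dense weak $P$-set homeomorphic to $\omega^*$. By a theorem of Just \cite{Just}, ZFC does not provide such a copy that is a $P$-set. Hart and van Mill \cite[Question 19]{HvM} ask about the remaining case: is there a nowhere dense copy of $\omega^*$ that is $\cc$-OK?

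We prove the following.

\begin{itemize}
\item Suppose that $\cc<\aleph_\omega$ or that $0^\sharp$ does not exist. Then every non-empty closed subspace of $\beta\omega$ is homeomorphic to a nowhere dense weak $P$-set $K_\filt$ with $\filt$ hereditarily reversible. (Corollary \ref{all})
\item In ZFC, the same is true of every non-empty intersection of fewer than $\aleph_\omega$ clopen subsets of $\beta\omega$. (Theorem \ref{main})
\item Under $\OCA+\MA$, every $\omega_1$-OK copy of $\omega^*$ in $\omega^*$ is clopen. So the question of Hart and van Mill is independent of ZFC. (Theorem \ref{noOK} and Corollary \ref{indep})
\item There is a closed $G_\delta$ subset of $\omega^*$ that has a weak $P$-set copy in ZFC, but has no $\omega_1$-OK copy under $\OCA+\MA$. (Corollary \ref{zeroset})
\end{itemize}

The first result applies under $\PFA$, and any counterexample to its conclusion would require large cardinals. We do not know whether that conclusion is a theorem of ZFC.

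Finally, in Section \ref{towers} we give a positive answer to Question 5.3 of \cite{DH}: under $\MA$, every non-empty compact ED space of weight at most $\cc$ is realized by a reversible filter generated by a tower.

\section{Preliminaries and a criterion}

Our reference for $\beta\omega$ is \cite{vMhand}. Filters on $\omega$ are proper and contain the cofinite sets. For $A\subset\omega$ let $A^*=\overline{A}\cap\omega^*$, and for a non-empty closed $K\subset\omega^*$ let $\filt_K=\{A\subset\omega:K\subset A^*\}$. If $g:S\to\omega$ is finite-to-one, then $g^*:S^*\to\omega^*$ is the restriction of $\beta g$. We will use that two disjoint open $F_\sigma$ subsets of $\omega^*$ can be separated by a clopen set. The Stone space of a Boolean algebra $\B$ is denoted by $\St(\B)$.

Let $\kappa$ be uncountable. A closed set $K\subset\omega^*$ is \emph{$\kappa$-OK} if for every increasing sequence $\{C_n:0<n<\omega\}$ of clopen sets that miss $K$, there are clopen neighborhoods $\{U_\gamma:\gamma<\kappa\}$ of $K$ such that
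\begin{equation}\label{OK}
C_n\cap\bigcap_{\gamma\in F}U_\gamma=\emptyset\quad\text{whenever }0<n<\omega\text{ and }F\in[\kappa]^n.
\end{equation}
All $P$-sets and weak $P$-sets in this paper are closed. In $\omega^*$, every $P$-set is $\cc$-OK, every $\cc$-OK set is $\omega_1$-OK, and every $\omega_1$-OK set is a weak $P$-set \cite{KuWeak}.

\begin{lemma}\label{trans}
Let $L\subset K\subset\omega^*$ be closed sets.
\begin{itemize}
\item[(a)] If $K$ is a weak $P$-set of $\omega^*$ and $L$ is a weak $P$-set of $K$, then $L$ is a weak $P$-set of $\omega^*$.
\item[(b)] If $K$ is $\omega_1$-OK and $L$ is a $P$-set of $K$, then $L$ is $\omega_1$-OK.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), split a countable set $D\subset\omega^*\setminus L$ into $D\cap K$ and $D\setminus K$. For (b), let $\{C_n:0<n<\omega\}$ be an increasing sequence of clopen sets that miss $L$. There is a clopen $U\supset L$ with $U\cap C_n\cap K=\emptyset$ for all $n$. Take neighborhoods $U_\gamma$ of $K$ that satisfy \eqref{OK} for the sets $U\cap C_n$. Then the neighborhoods $U\cap U_\gamma$ of $L$ satisfy \eqref{OK} for the sets $C_n$.
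\end{proof}

Two points $x,y\in\omega^*$ have the same \emph{type} if $f^*(x)=y$ for some permutation $f$ of $\omega$. All our reversible filters will come from the next criterion.

\begin{lemma}\label{types}
If no two distinct points of $K_\filt$ have the same type, then $\filt$ is hereditarily reversible.
\end{lemma}
\begin{proof}
By \cite[Lemma 2.3]{DH}, a filter is reversible unless some permutation maps its closed set onto a proper subset of itself. A non-discrete subspace of $\xi(\filt)$ has the form $A\cup\{\filt\}$, and its closed set is $K_\filt\cap A^*$. Let $f$ be a permutation of $A$ such that $f^*$ maps $K_\filt\cap A^*$ into itself. Since $f$ extends to a permutation of $\omega$, the hypothesis shows that $f^*$ is the identity on this set.
\end{proof}

A \emph{coherent family on $\kappa$} consists of finite-to-one functions $e_a:a\to\omega$, one for each countable $a\subset\kappa$, such that $\{\eta\in a:e_a(\eta)\neq e_b(\eta)\}$ is finite whenever $a\subset b$.

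\begin{thm}\label{coherent}
There is a coherent family on the uncountable cardinal $\kappa$ in each of the following cases:
\begin{itemize}
\item[(a)] $\kappa<\aleph_\omega$;
\item[(b)] $0^\sharp$ does not exist.
\end{itemize}
\end{thm}

Part (a) is due to Koszmider \cite{Kos}. For (b), Clontz and Dow \cite{CD} obtain a coherent family from a cofinal Kurepa family in $[\kappa]^\omega$. Todorcevic \cite[Section 7.6]{Tod} constructs the latter from square and covering principles at singular cardinals, which hold if $0^\sharp$ does not exist; see also \cite{Brian}.

A closed subset of $\omega^*$ is \emph{ccc over fin} if it meets only countably many members of each pairwise disjoint family of clopen subsets of $\omega^*$. We write $\OCA$ for Todorcevic's open coloring axiom and $\MA$ for Martin's axiom. Their conjunction follows from $\PFA$, is consistent relative to ZFC, and implies $\mathfrak{b}>\omega_1$. We need Farah's lifting theorem \cite[Chapter 3]{Farah} in its topological form, as stated in \cite[Theorem 6.2]{KR}.

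\begin{thm}[Farah]\label{farah}
Assume $\OCA+\MA$, and let $\psi:\omega^*\to\omega^*$ be continuous. Then there are a set $S\subset\omega$, possibly finite, and a finite-to-one function $g:S\to\omega$ such that $\psi$ agrees with $g^*$ on $S^*$ and $\psi[(\omega\setminus S)^*]$ is ccc over fin.
\end{thm}

\section{Embedding in the Stone space of a measure algebra}\label{measure}

In this section we embed a given closed set $X\subset\beta\omega$ as a weak $P$-set of a ccc ED space $Y$ that maps onto $\beta\omega$. A single continuous section $s:\beta\omega\to Y$ will not do, because $s[X]$ lies in the closure of the countable set $s[\omega]$. We will use sections into many quotients of $Y$, chosen so that they fit together over the points of $X$ and over no other point.

For $X=\omega^*$ this strategy comes from \cite{DowCopy} and \cite{DvM}. There any two sections disagree on a finite set, whereas here the disagreements must be confined to an arbitrary ideal. Moving ultrafilters by translations of a Cantor cube is an idea of van Douwen (see the comments on Question 16 in \cite{HvM}). The use of a measure to avoid countable sets goes back to \cite{KuSome} and \cite{vM16}.

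For a set $\Gamma$, let $\M(\Gamma)$ be the measure algebra of $2^\Gamma$ with the product measure $\mu$. If $\Delta\subset\Gamma$, we regard $\M(\Delta)$ as a complete subalgebra of $\M(\Gamma)$. Every element of $\M(\Gamma)$ belongs to $\M(\Delta)$ for some countable $\Delta$. We first need an ultrafilter that remains a weak $P$-point under many projections.

\begin{lemma}\label{point}
Let $\Lambda$ and $\Theta$ be disjoint sets with $|\Lambda|\leq|\Theta|=\cc$. There is an ultrafilter $u$ on $\M(\Lambda\cup\Theta)$ such that, for every $\Delta\subset\Lambda$, the ultrafilter $u\cap\M(\Delta\cup\Theta)$ is a weak $P$-point of $\St(\M(\Delta\cup\Theta))$.
\end{lemma}
\begin{proof}
Partition $\Theta$ into countably infinite sets $\{\Theta_\alpha:\alpha<\cc\}$ and let $\mathbb{A}_\alpha=\M(\Lambda\cup\bigcup_{\beta<\alpha}\Theta_\beta)$. As $\cc$ has uncountable cofinality, each countable subset of $\M(\Lambda\cup\Theta)$ lies in some $\mathbb{A}_\alpha$. List all $\omega$-sequences of pairwise disjoint elements of $\M(\Lambda\cup\Theta)$ in order type $\cc$, each of them cofinally often.

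We define increasing ultrafilters $u_\alpha$ on $\mathbb{A}_\alpha$. The first is arbitrary, and at a limit stage we take any ultrafilter that extends the previous ones. Let $\langle c_k:k<\omega\rangle$ be the $\alpha$-th sequence, and suppose that every $c_k$ is in $\mathbb{A}_\alpha\setminus u_\alpha$ and that $\bigvee_k c_k\in u_\alpha$. Consider the elements
\begin{equation}\label{nice}
\bigvee_{k<\omega}(c_k\wedge h_k),\qquad\text{where }h_k\in\M(\Theta_\alpha)\text{ and }\lim_k\mu(h_k)=1.
\end{equation}
They form a family closed under finite meets. Each $w\in u_\alpha$ meets infinitely many $c_k$. Since $\mathbb{A}_\alpha$ and $\M(\Theta_\alpha)$ are independent, $w$ meets every element of the form \eqref{nice}. So we may choose $u_{\alpha+1}\supset u_\alpha$ containing all these elements. If the supposition fails, let $u_{\alpha+1}$ be any extension of $u_\alpha$. Put $u=\bigcup_{\alpha<\cc}u_\alpha$.

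Now fix $\Delta\subset\Lambda$ and ultrafilters $\{v_i:i<\omega\}$ on $\M(\Delta\cup\Theta)$, none of them contained in $u$. We need a member of $u\cap\M(\Delta\cup\Theta)$ that is in no $v_i$. Choose $d_i\in v_i\setminus u$ and let $c_k=d_k\wedge\neg\bigvee_{i<k}d_i$. If $\bigvee_k c_k\notin u$, its complement works.

Otherwise, $\langle c_k:k<\omega\rangle$ was treated as above at some stage $\alpha$. For each $i$, partition the unit of $\M(\Theta_\alpha)$ into $2^i$ pieces of equal measure and let $z_i$ be the piece that belongs to $v_i$. Let $h_k=\neg\bigvee_{i\geq k}z_i$. Then $\mu(h_k)\to1$, so $w=\bigvee_k(c_k\wedge h_k)$ is in $u\cap\M(\Delta\cup\Theta)$. Given $i$, there is $k\leq i$ with $c_k\in v_i$, and $w\wedge c_k\wedge z_i=0$. Hence $w\notin v_i$.
\end{proof}

\begin{lemma}\label{closure}
In a compact ED space, the closure of a countable set $P$ of weak $P$-points is a weak $P$-set.
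\end{lemma}
\begin{proof}
If $D$ is countable and misses $\overline{P}$, then $P$ misses $\overline{D}$. In a regular space, two countable sets with this property have disjoint open neighborhoods. In an ED space, these neighborhoods have disjoint closures.
\end{proof}

\begin{thm}\label{inmeasure}
Let $\omega_1\leq\kappa\leq\cc$ and assume that there is a coherent family on $\kappa$. If $X\neq\emptyset$ is an intersection of at most $\kappa$ clopen subsets of $\beta\omega$, then $X$ embeds as a weak $P$-set in a compact ccc ED space of weight $\cc$.
\end{thm}
\begin{proof}
Throughout the proof, $a$ and $b$ denote countable subsets of $\kappa$. Fix a coherent family of functions $e_a$, and sets $A_\gamma\subset\omega$ such that
$$\beta\omega\setminus X=\bigcup\{\overline{A_\gamma}:\gamma<\kappa\}.$$
Let $\Lambda=\kappa\times\kappa\times\omega$ and take $\Theta$ and $u$ as in Lemma \ref{point}. Write
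$$\Lambda_a=a\times a\times\omega,\qquad\M=\M(\Lambda\cup\Theta),\qquad\M_a=\M(\Lambda_a\cup\Theta).$$
The product algebras $\B=\M^\omega$ and $\B_a=(\M_a)^\omega$ are complete, ccc and of size $\cc$, and $\B$ is the directed union of the $\B_a$. Let $Y=\St(\B)$ and $Y_a=\St(\B_a)$, and let $r_a:Y\to Y_a$ be the restriction map. Identifying subsets of $\omega$ with their characteristic functions, we have $\powerw\subset\B_a$. This gives continuous maps $\pi_a:Y_a\to\beta\omega$ and $\pi:Y\to\beta\omega$ with $\pi=\pi_a\circ r_a$. We will embed $X$ in $Y$.

For $T\subset\Lambda$, let $\sigma_T$ be the involution of $\M$ induced by interchanging $0$ and $1$ in the coordinates that belong to $T$. It maps each $\M_a$ onto itself, and its restriction to $\M_a$ depends only on $T\cap\Lambda_a$. For $n<\omega$ define
\begin{align*}
T^a_n&=\{(\gamma,\eta,i)\in\Lambda_a: n\in A_\gamma\text{ and }i=\max\{e_a(\gamma),e_a(\eta)\}\},\\
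u^a_n&=\sigma_{T^a_n}[u\cap\M_a].
\end{align*}
Then $u^a_n$ is a weak $P$-point of $\St(\M_a)$. Define $s_a:\beta\omega\to Y_a$ by
$$s_a(x)=\{w\in\B_a:\{n<\omega:w(n)\in u^a_n\}\in x\}.$$
This map is continuous and $\pi_a\circ s_a$ is the identity. For $n<\omega$, the set $\pi_a^{-1}(n)$ is a clopen copy of $\St(\M_a)$ in which $s_a(n)$ corresponds to $u^a_n$. So $s_a(n)$ is a weak $P$-point of $Y_a$. By Lemma \ref{closure}, $S_a=s_a[\beta\omega]$ is a weak $P$-set of $Y_a$.\medskip

\noindent{\it Claim 1:} If $a\subset b$ and $x\in X$, then $s_b(x)\cap\B_a=s_a(x)$.\medskip

Choose $N<\omega$ larger than both $e_a(\eta)$ and $e_b(\eta)$ for each of the finitely many $\eta\in a$ where these values differ. The set $F=\{\gamma\in a:e_a(\gamma)<N\}$ is finite. If $\gamma\in a\setminus F$, then $e_b(\gamma)=e_a(\gamma)\geq N$, and therefore
$$\max\{e_a(\gamma),e_a(\eta)\}=\max\{e_b(\gamma),e_b(\eta)\}\quad\text{for all }\eta\in a.$$
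So for $n\notin\bigcup_{\gamma\in F}A_\gamma$ we have $T^b_n\cap\Lambda_a=T^a_n$, and hence $u^b_n\cap\M_a=u^a_n$. Since $F$ is finite and $x\in X$, the set of these $n$ belongs to $x$. This proves Claim 1.\medskip

By Claim 1, $s(x)=\bigcup_a s_a(x)$ is an ultrafilter on $\B$ for each $x\in X$, and $r_a(s(x))=s_a(x)$ for all $a$. Thus $s:X\to Y$ is continuous and $\pi\circ s$ is the identity. So $K=s[X]$ is homeomorphic to $X$, and $r_a[K]\subset S_a$ for all $a$.\medskip

\noindent{\it Claim 2:} For each $y\in Y\setminus K$ there is a countable $a_y\subset\kappa$ such that $r_a(y)\notin S_a$ whenever $a\supset a_y$.\medskip

Let $x=\pi(y)$, and note that $r_a(y)\in S_a$ if and only if $r_a(y)=s_a(x)$. If $x\in X$, then $y\neq s(x)$. In this case choose $a_y$ so that $\B_{a_y}$ contains a member of $y\setminus s(x)$.

If $x\notin X$, fix $\gamma<\kappa$ with $A_\gamma\in x$. Each coordinate $\lambda\in\Lambda$ splits the unit of $\M$ into two halves; let $z_\lambda$ be the half that is not in $u$. For $\lambda\in\Lambda_a$ we have $z_\lambda\in u^a_n$ if and only if $\lambda\in T^a_n$. Regard $z_\lambda$ as a constant sequence in $\B$ and let
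$$G=\{(\eta,i)\in\kappa\times\omega:z_{(\gamma,\eta,i)}\in y\}.$$
Suppose that $\gamma\in a$ and $r_a(y)=s_a(x)$. As $A_\gamma\in x$, the definition of $T^a_n$ shows that $G\cap(a\times\omega)$ is the graph of the function $\eta\mapsto\max\{e_a(\gamma),e_a(\eta)\}$. This function has domain $a$ and is finite-to-one.

However, $\kappa$ is uncountable. So either there is an $\eta<\kappa$ such that no $(\eta,i)$ is in $G$, or there are $i<\omega$ and a countably infinite set of $\eta$ with $(\eta,i)\in G$. Let $a_y$ consist of $\gamma$ together with this single $\eta$ or this infinite set. Then $r_a(y)=s_a(x)$ is impossible for $a\supset a_y$, which proves Claim 2.\medskip

Finally, let $D\subset Y\setminus K$ be countable and put $a=\bigcup_{y\in D}a_y$. By Claim 2, the countable set $r_a[D]$ misses the weak $P$-set $S_a$, and then so does its closure. Since $r_a[K]\subset S_a$, we conclude that $\overline{D}\cap K=\emptyset$.
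\end{proof}

\section{Embedding as weak $P$-sets of $\omega^*$}

It remains to place the space $Y$ of Theorem \ref{inmeasure} inside $\omega^*$. If we only wanted a weak $P$-set, Simon's theorem would finish the proof. To obtain reversibility too, we run Kunen's recursion \cite{KuWeak} in the manner of \cite{DowBN}, with an additional step that separates types. That step refines the treatment of permutations in \cite[Theorem 4.4]{DH}.

Fix a non-empty compact ccc ED space $Y$ of weight at most $\cc$, and disjoint sets $I_0$ and $J$ of size $\cc$. We use an independent matrix $\{R(i,\gamma):i\in I_0\cup J,\ \gamma<\cc\}$ of clopen subsets of $\omega^*$. This means that each row $\{R(i,\gamma):\gamma<\cc\}$ is pairwise disjoint, and that finitely many sets from distinct rows always have a common point. (For the standard example, replace $\omega$ by the set of pairs $(n,h)$ with $h:2^n\to2^n$, let $i$ and $\gamma$ range over $2^\omega$, and put $R(i,\gamma)=\{(n,h):h(i{\restriction}n)=\gamma{\restriction}n\}^*$.)

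Assume that $Y\subset2^J$. Define $p:\omega^*\to2^J$ by letting $p(x)(j)=1$ if and only if $x\in R(j,0)$, and put $K_0=p^{-1}[Y]$. A \emph{box over $I\subset I_0$} is a set $\bigcap_{i\in F}R(i,\gamma_i)$, where $F\subset I$ is a finite set called its support. The box with empty support is $\omega^*$.

Let $K\subset K_0$ be closed, $I\subset I_0$ and $V\subset Y$. The pair $(K,I)$ is \emph{full over $V$} if $V\subset p[K\cap D]$ for every box $D$ over $I$. It is \emph{full} if it is full over $Y$. By independence and compactness, $(K_0,I_0)$ is full. We will use three simple facts.
\begin{itemize}
\item A pair that is full over $V$ is full over $\overline V$.
\item If $(K,I)$ is full and $D$ is a box with support $F\subset I$, then $(K\cap D,I\setminus F)$ is full.
\item The coordinatewise intersection of a downward directed family of full pairs is full.
\end{itemize}
A \emph{refinement} of $(K,I)$ is a full pair $(K',I')$ such that $K'\subset K$, $I'\subset I$ and $I\setminus I'$ is countable.

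\begin{lemma}\label{steps}
Let $(K,I)$ be full, with $I$ uncountable.
\begin{itemize}
\item[(a)] If $\{C_n:0<n<\omega\}$ is an increasing sequence of clopen sets that miss $K$, there are a refinement $(K',I')$ and clopen neighborhoods $\{U_\gamma:\gamma<\cc\}$ of $K'$ that satisfy \eqref{OK}.
\item[(b)] If $B\subset\omega^*$ is clopen, there are a refinement $(K',I')$ and a clopen $W\subset Y$ with $K'\cap B=K'\cap p^{-1}[W]$.
\item[(c)] If $f$ is a permutation of $\omega$ and $V\subset Y$ is clopen, there is a refinement $(K',I')$ such that $f^*[K'\cap p^{-1}[V]]$ misses $K'\setminus p^{-1}[V]$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Choose distinct $i_1,i_2,\ldots$ in $I$ and let $I'$ consist of the other elements of $I$. For $\gamma<\cc$, the open $F_\sigma$ sets
$$\bigcup_{k\geq1}\bigl(R(i_k,\gamma)\setminus C_k\bigr)\qquad\text{and}\qquad\bigcup_{n\geq1}\Bigl(C_n\setminus\bigcup_{1\leq k<n}R(i_k,\gamma)\Bigr)$$
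are disjoint. Let $U_\gamma$ be a clopen set that contains the first and misses the second. A point of $C_n\cap U_\gamma$ lies in $R(i_k,\gamma)$ for some $k$ with $1\leq k<n$. Since each row is pairwise disjoint, a point of $C_n$ lies in $U_\gamma$ for at most $n-1$ indices $\gamma$. This gives \eqref{OK}.

Let $K'=K\cap\bigcap_{\gamma<\cc}U_\gamma$. For $\gamma_1,\ldots,\gamma_m<\cc$, the set $K\cap\bigcap_{k=1}^m U_{\gamma_k}$ contains $K\cap\bigcap_{k=1}^m R(i_k,\gamma_k)$, so it forms a full pair with $I'$. Hence $(K',I')$ is full.

(b) We construct decreasing full pairs $(K^\eta,I^\eta)$, starting with $(K,I)$ and taking intersections at limits. We also construct pairwise disjoint non-empty clopen sets $V_\eta\subset Y$ with $K^{\eta+1}\cap B\cap p^{-1}[V_\eta]=\emptyset$. At stage $\eta$ consider the clopen set
$$W_\eta=Y\setminus\overline{\bigcup\{V_\zeta:\zeta<\eta\}}.$$
If $(K^\eta\cap B,I^\eta)$ is full over $W_\eta$, stop. If not, there are a box $D$ over $I^\eta$ and a non-empty clopen $V_\eta\subset W_\eta$ that misses $p[K^\eta\cap B\cap D]$. Let $K^{\eta+1}=K^\eta\cap D$, and remove the support of $D$ from $I^\eta$ to obtain $I^{\eta+1}$.

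As $Y$ is ccc, we stop at a countable $\eta$. Let $W=W_\eta$, $I'=I^\eta$ and
$$K'=\bigl(K^\eta\cap B\cap p^{-1}[W]\bigr)\cup\bigl(K^\eta\setminus(B\cup p^{-1}[W])\bigr).$$
Paired with $I'$, the first of these two sets is full over $W$. The second is full over each $V_\zeta$ with $\zeta<\eta$, and therefore over $Y\setminus W$. So $(K',I')$ is as required.

(c) Fix $i\in I$. The clopen sets $B_\gamma=(f^*)^{-1}[R(i,\gamma)]$, for $\gamma<\omega_1$, are pairwise disjoint. Starting with $(K,I\setminus\{i\})$, apply (b) to these sets in turn, first taking intersections at limit stages. This gives decreasing refinements $(L_\gamma,H_\gamma)$ of $(K,I\setminus\{i\})$ and clopen sets $W_\gamma\subset Y$ with
$$L_\gamma\cap B_\gamma=L_\gamma\cap p^{-1}[W_\gamma].$$
If $\zeta<\gamma$, then $L_\gamma\cap p^{-1}[W_\zeta\cap W_\gamma]\subset B_\zeta\cap B_\gamma=\emptyset$. Since $p[L_\gamma]=Y$, it follows that $W_\zeta\cap W_\gamma=\emptyset$. By the ccc, some $W_\gamma$ is empty, and then $f^*[L_\gamma]$ misses $R(i,\gamma)$. Take $I'=H_\gamma$ and
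$$K'=\bigl(L_\gamma\cap p^{-1}[V]\bigr)\cup\bigl((K\cap R(i,\gamma))\setminus p^{-1}[V]\bigr).$$
The pair $(K',I')$ is full because $i\notin I'$, and the image under $f^*$ of the first part misses the second.
\end{proof}

\begin{thm}\label{cccED}
Every non-empty compact ccc ED space $Y$ of weight at most $\cc$ is homeomorphic to a nowhere dense $\cc$-OK subset of $\omega^*$ in which no two distinct points have the same type.
\end{thm}
\begin{proof}
List in order type $\cc$, each cofinally often, all increasing sequences of clopen subsets of $\omega^*$, all clopen subsets of $\omega^*$, and all pairs $(f,V)$ as in Lemma \ref{steps}(c). Construct decreasing full pairs $(K_\alpha,I_\alpha)$ for $\alpha<\cc$, starting with $(K_0,I_0)$ and taking intersections at limits. At stage $\alpha$ apply the relevant part of Lemma \ref{steps} to the $\alpha$-th item, except that we skip a sequence if one of its terms meets $K_\alpha$. We have $|I_0\setminus I_\alpha|\leq|\alpha|+\omega$, so $I_\alpha$ is always uncountable.

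Let $K=\bigcap_{\alpha<\cc}K_\alpha$. Then $p[K]=Y$. By (b), every clopen subset of $K$ is the trace of a set $p^{-1}[W]$. So $p$ is injective on $K$, and $K$ is homeomorphic to $Y$. In particular $K$ is ccc, and thus nowhere dense in $\omega^*$.

Countably many clopen sets that miss $K$ already miss some $K_\alpha$, so (a) shows that $K$ is $\cc$-OK. If $x,y\in K$ are distinct, choose a clopen $V\subset Y$ that contains $p(x)$ but not $p(y)$. By (c), $f^*(x)\neq y$ for every permutation $f$.
\end{proof}

\begin{thm}\label{main}
Let $X\neq\emptyset$ be an intersection of at most $\kappa$ clopen subsets of $\beta\omega$, where $\kappa$ is uncountable. If $\kappa<\aleph_\omega$, or more generally if there is a coherent family on $\kappa$, then there is a hereditarily reversible filter $\filt$ such that $K_\filt$ is a nowhere dense weak $P$-set of $\omega^*$ homeomorphic to $X$.
\end{thm}
\begin{proof}
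By Theorem \ref{coherent}, there is a coherent family on $\kappa$ in either case. Coherent families restrict to smaller cardinals, so we may assume that $\kappa\leq\cc$. Theorem \ref{inmeasure} gives a copy $K$ of $X$ that is a weak $P$-set of a compact ccc ED space $Y$ of weight $\cc$. Embed $Y$ in $\omega^*$ as in Theorem \ref{cccED}. Then $K$ is nowhere dense, and it is a weak $P$-set of $\omega^*$ by Lemma \ref{trans}(a). The filter $\filt_K$ is hereditarily reversible by Lemma \ref{types}.
\end{proof}

Every closed subset of $\beta\omega$ is an intersection of at most $\cc$ clopen sets. So Theorems \ref{coherent} and \ref{main} give the following characterization.

\begin{coro}\label{all}
Assume that $\cc<\aleph_\omega$ or that $0^\sharp$ does not exist. For a non-empty compact space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ embeds in $\beta\omega$;
\item[(b)] $X$ embeds in $\omega^*$ as a weak $P$-set;
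\item[(c)] there is a hereditarily reversible filter $\filt$ such that $K_\filt$ is a nowhere dense weak $P$-set homeomorphic to $X$.
\end{itemize}
\end{coro}

\section{Embedding as OK-sets}

The space $Y$ was embedded as a $\cc$-OK set, but for $X$ we only obtained a weak $P$-set. We now show that this loss cannot be avoided, already for $X=\omega^*$. By Theorem \ref{farah}, under $\OCA+\MA$ a nowhere dense copy of $\omega^*$ is ccc over fin. Our task is to use the neighborhoods in \eqref{OK} to produce uncountably many disjoint clopen sets that meet the copy.

We begin by showing that part of any copy of $\omega^*$ is a section of a map induced by a function on the integers.

\begin{lemma}\label{fibre}
Assume $\OCA+\MA$, and let $K\subset\omega^*$ be homeomorphic to $\omega^*$. There are a clopen subset $L$ of $K$ and a function $\pi:\omega\to\omega$ such that $\beta\pi$ maps $L$ homeomorphically onto $\omega^*$.
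\end{lemma}
\begin{proof}
Fix a homeomorphism $e:(\omega\times\omega)^*\to K$. The sets $e[(\{k\}\times\omega)^*]$ are pairwise disjoint and clopen in $K$. So there is a partition $\{P_k:k<\omega\}$ of $\omega$ with $P_k^*\cap K=e[(\{k\}\times\omega)^*]$ for all $k$. Let $\rho:\omega\to\omega$ take the value $k$ on $P_k$.

Let $\{A_\alpha:\alpha<\omega_1\}$ be an almost disjoint family of infinite subsets of $\omega$, and choose $H_\alpha\subset\omega\times\omega$ with
$$e[H_\alpha^*]=K\cap(\rho^{-1}[A_\alpha])^*.$$
For $k\in A_\alpha$, the set $H_\alpha$ contains all but finitely many points of $\{k\}\times\omega$. Since $\mathfrak{b}>\omega_1$, there is $f:\omega\to\omega$ such that, for every $\alpha$, we have $(k,f(k))\in H_\alpha$ for all but finitely many $k\in A_\alpha$.

Let $d(k)=(k,f(k))$ and $\varepsilon=e\circ d^*$. Then $\varepsilon$ maps $\omega^*$ homeomorphically onto a clopen subset of $K$ that misses every $P_k^*$. Hence $\psi=\beta\rho\circ\varepsilon$ maps $\omega^*$ into $\omega^*$. By the choice of $f$ we have $\psi[A_\alpha^*]\subset A_\alpha^*$ for all $\alpha$, so the range of $\psi$ is not ccc over fin.

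It follows that if $S$ and $g$ are given by Theorem \ref{farah} for $\psi$, then $S$ is infinite. Choose an infinite $S'\subset S$ on which $g$ is injective. Then $\beta\rho$ maps $L=\varepsilon[(S')^*]$ homeomorphically onto $g[S']^*$. Let $\pi=\theta\circ\rho$, where $\theta:\omega\to\omega$ maps $g[S']$ bijectively onto $\omega$.
\end{proof}

The next lemma says that $L$ chooses one color from each fiber of $\pi$ when the fibers are finitely colored.

\begin{lemma}\label{select}
Assume $\OCA+\MA$. Let $L\subset\omega^*$ and $\pi:\omega\to\omega$ be such that $\beta\pi$ maps $L$ homeomorphically onto $\omega^*$. If $\tau:\omega\to\omega$ satisfies $\tau(m)\leq\pi(m)$ for all $m$, then there is $s:\omega\to\omega$ with
$$\{m<\omega:\tau(m)=s(\pi(m))\}\in\filt_L.$$
\end{lemma}
\begin{proof}
Let $Q=\{(n,i):i\leq n<\omega\}$ and let $q:Q\to\omega$ be the first projection, which is finite-to-one. Define $\sigma:\omega\to Q$ by $\sigma(m)=(\pi(m),\tau(m))$. Let $\varepsilon:\omega^*\to L$ be the inverse of $\beta\pi{\restriction}L$, and put $\psi=\beta\sigma\circ\varepsilon$. Then $\beta q\circ\psi$ is the identity, so $\psi$ maps $\omega^*$ into $Q^*$. Apply Theorem \ref{farah} to obtain $S\subset\omega$ and $g:S\to Q$.

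We have $\psi[A^*]\subset(q^{-1}[A])^*$ for every $A\subset\omega$, and almost disjoint sets have almost disjoint preimages under $q$. If $\omega\setminus S$ were infinite, an uncountable almost disjoint family of its infinite subsets would show that $\psi[(\omega\setminus S)^*]$ is not ccc over fin. So $S$ is cofinite and $\psi=g^*$.

Now $(q\circ g)^*$ is the identity. This implies that $q(g(n))=n$ for all but finitely many $n$, since otherwise we could recursively choose an infinite set disjoint from its image under the finite-to-one function $q\circ g$. Take $s$ with $g(n)=(n,s(n))$ for all but finitely many $n$. The graph of $s$ belongs to every point of $\psi[\omega^*]=\beta\sigma[L]$, so its preimage under $\sigma$ is in $\filt_L$.
\end{proof}

\begin{lemma}\label{notccc}
Assume $\OCA+\MA$, and let $L$ and $\pi$ be as in Lemma \ref{select}. If $L$ is $\omega_1$-OK, then $L$ is not ccc over fin.
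\end{lemma}
\begin{proof}
Call $B\subset\omega$ positive if $B^*$ meets $L$. We need an uncountable almost disjoint family of positive sets. Since $\beta\pi[L]=\omega^*$,
\begin{equation}\label{positive}
D\cap\pi^{-1}[A]\text{ is positive whenever }D\in\filt_L\text{ and }A\subset\omega\text{ is infinite.}
\end{equation}

Let $P_n=\pi^{-1}(n)$. The clopen sets $(P_0\cup\dots\cup P_n)^*$ miss $L$. So there are sets $E_\alpha\in\filt_L$, for $\alpha<\omega_1$, such that
\begin{equation}\label{order}
P_n\cap\bigcap_{\alpha\in F}E_\alpha\text{ is finite whenever }n<\omega\text{ and }F\in[\omega_1]^{n+1}.
\end{equation}
By recursion on $\alpha<\omega_1$ we will find $s_\alpha:\omega\to\omega$ and $D_\alpha\in\filt_L$ such that $D_\alpha\subset E_\alpha$ and
\begin{equation}\label{avoid}
\text{if }\beta<\alpha\text{ and }s_\beta(n)=s_\alpha(n),\text{ then }D_\alpha\cap E_\beta\cap P_n\text{ is finite.}
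\end{equation}

At stage $\alpha$, reorder the set $\alpha$ in type at most $\omega$. For $\beta<\alpha$ and $n<\omega$, obtain $E_{\beta,n}$ from $E_\beta\cap P_n$ by deleting the points that lie in $E_\gamma$ for at least $n$ predecessors $\gamma$ of $\beta$ in the new order. By \eqref{order}, only finitely many points are deleted. Moreover, each $m\in P_n$ lies in $E_{\beta,n}$ for at most $n$ indices $\beta<\alpha$. So we may choose
$$\tau(m)\in\{0,\ldots,n\}\setminus\{s_\beta(n):\beta<\alpha\text{ and }m\in E_{\beta,n}\}.$$
Apply Lemma \ref{select} to $\tau$ to get $s_\alpha$, and let $D_\alpha=\{m\in E_\alpha:\tau(m)=s_\alpha(\pi(m))\}$. If $\beta<\alpha$ and $s_\beta(n)=s_\alpha(n)$, then $D_\alpha\cap E_{\beta,n}=\emptyset$. Thus \eqref{avoid} holds and the recursion is complete.\medskip

\noindent{\it Case 1:} There are $\beta<\alpha$ such that $A=\{n:s_\beta(n)=s_\alpha(n)\}$ is infinite. The set $D=D_\alpha\cap E_\beta$ is in $\filt_L$, and by \eqref{avoid} it has finite intersection with $P_n$ for each $n\in A$. Let $A'$ range over an uncountable almost disjoint family of infinite subsets of $A$. The sets $D\cap\pi^{-1}[A']$ are then almost disjoint, and they are positive by \eqref{positive}.\medskip

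\noindent{\it Case 2:} For all $\beta<\alpha$, the functions $s_\beta$ and $s_\alpha$ agree only finitely often. By $\MA$ applied to $\omega^{<\omega}$, there is $s:\omega\to\omega$ such that $A_\alpha=\{n:s(n)=s_\alpha(n)\}$ is infinite for every $\alpha<\omega_1$. The sets $B_\alpha=D_\alpha\cap\pi^{-1}[A_\alpha]$ are positive by \eqref{positive}. For $\beta<\alpha$ we have
$$B_\alpha\cap B_\beta\subset\bigcup\{D_\alpha\cap E_\beta\cap P_n:s_\beta(n)=s_\alpha(n)\},$$
and by \eqref{avoid} this is a finite union of finite sets.
\end{proof}

\begin{thm}\label{noOK}
Assume $\OCA+\MA$. If $K\subset\omega^*$ is $\omega_1$-OK and homeomorphic to $\omega^*$, then $K$ is clopen in $\omega^*$.
\end{thm}
\begin{proof}
Apply Theorem \ref{farah} to a homeomorphism $\psi:\omega^*\to K$, obtaining $S$ and $g$. Suppose that $\omega\setminus S$ is infinite. Then $\psi[(\omega\setminus S)^*]$ is a copy of $\omega^*$ that is clopen in $K$ and ccc over fin. Let $L$ be the clopen subset of this copy given by Lemma \ref{fibre}. Then $L$ is ccc over fin, and it is $\omega_1$-OK by Lemma \ref{trans}(b). This contradicts Lemma \ref{notccc}. So $S$ is cofinite, and $K=g^*[S^*]=g[S]^*$.
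\end{proof}

Under CH there is a nowhere dense $P$-set homeomorphic to $\omega^*$ (\cite{BFM}, \cite[1.4.4]{vMhand}). Together with Theorem \ref{noOK}, this settles the question of Hart and van Mill.

\begin{coro}\label{indep}
The existence of a nowhere dense $\cc$-OK copy of $\omega^*$ in $\omega^*$ is independent of ZFC. The same is true for $\omega_1$-OK copies.
\end{coro}

Of course, $\omega^*$ is $\cc$-OK in itself. There are also simple spaces that may have no OK copy of any kind.

\begin{coro}\label{zeroset}
Let $\{A_n:n<\omega\}$ be a partition of $\omega$ into infinite sets and let $Z=\omega^*\setminus\bigcup_{n<\omega}A_n^*$. Then $Z$ is homeomorphic to a weak $P$-set of $\omega^*$. Under $\OCA+\MA$, it is not homeomorphic to any $\omega_1$-OK subset of $\omega^*$.
\end{coro}
\begin{proof}
The set $Z$ is an intersection of countably many clopen subsets of $\beta\omega$, so the first assertion follows from Theorem \ref{main}.

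Choose $x_n\in A_n^*$ and let $L$ be the set of accumulation points of $\{x_n:n<\omega\}$. Then $L\subset Z$ is homeomorphic to $\omega^*$, and a set $B^*$ misses $L$ exactly when $B$ belongs to only finitely many $x_n$. Given countably many such sets $B_k$, let
$$U=\bigcup_{n<\omega}\Bigl(A_n\setminus\bigcup\{B_k:k\leq n\text{ and }B_k\notin x_n\}\Bigr).$$
Then $L\subset U^*$. Each $U\cap B_k$ is covered by finitely many $A_n$, so $U^*\cap B_k^*\cap Z=\emptyset$. Thus $L$ is a $P$-set of $Z$.

Also, $L$ is not open in $Z$. Indeed, any $V\subset\omega$ with $L\subset V^*$ has an infinite subset $T$ that meets each $A_n$ at most once, and then $T^*\subset(V^*\cap Z)\setminus L$.

Suppose that $h:Z\to\omega^*$ is an embedding with $\omega_1$-OK range. By Lemma \ref{trans}(b), $h[L]$ is $\omega_1$-OK. Under $\OCA+\MA$, Theorem \ref{noOK} makes $h[L]$ clopen. Then $L$ is open in $Z$, a contradiction.
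\end{proof}

\section{Reversible filters from towers}\label{towers}

A tower of height $\cc$ is a sequence $\{T_\alpha:\alpha<\cc\}$ of infinite subsets of $\omega$ that is decreasing modulo finite sets and has no infinite pseudointersection. Theorem 5.2 of \cite{DH} uses $\MA$ to realize each separable compact ED space by a reversible filter generated by such a tower, and Question 5.3 of that paper asks whether separability can be dropped. We show that only the necessary restriction on weight is needed. Instead of an inverse limit we construct the dual homomorphism, by a type of recursion that goes back to \cite{KuSome}.

\begin{lemma}\label{generic}
Assume $\MA$. Let $\A\subset\powerw$ be a subalgebra of size less than $\cc$ that contains the finite sets. Let $h$ be a homomorphism from $\A$ to a non-trivial Boolean algebra that vanishes on the finite sets, and let $f$ be a permutation of $\omega$. Then there is $T\subset\omega$ such that
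\begin{itemize}
\item[(a)] $T\setminus A$ is finite whenever $h(A)=1$,
\item[(b)] $T\cap A$ is infinite whenever $h(A)\neq0$, and
\item[(c)] if $n\in T$ and $f(n)\in T$, then $f(n)=n$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the pairs $(t,A)$ where $t$ is a finite set that satisfies (c) and $h(A)=1$. Let $(t',A')\leq(t,A)$ if $t\subset t'$, $A'\subset A$ and $t'\setminus t\subset A$. This order is $\sigma$-centered. If $h(B)=1$, the conditions $(t,A)$ with $A\subset B$ are dense. If $h(B)\neq0$ and $(t,A)$ is a condition, then $A\cap B$ is infinite, and any of its elements outside $f[t]\cup f^{-1}[t]$ can be added to $t$. So for each $k<\omega$ the conditions with $|t\cap B|\geq k$ are dense. Take a filter that meets all these dense sets and let $T$ be the union of its first coordinates.
\end{proof}

\begin{thm}\label{MAthm}
Assume $\MA$, and let $X$ be a non-empty compact ED space of weight at most $\cc$. There is a hereditarily reversible filter $\filt$, generated by a tower of height $\cc$ and the cofinite sets, such that $K_\filt$ is a $P$-set homeomorphic to $X$.
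\end{thm}
\begin{proof}
The algebra $\B$ of clopen subsets of $X$ is complete and has size at most $\cc$. Recall Sikorski's criterion: a homomorphism $h$ from a subalgebra $\A\subset\powerw$ to $\B$ extends to the algebra generated by $\A\cup\{G\}$, with value $b$ at $G$, if and only if
$$h(A)\leq b\leq h(A')\quad\text{whenever }A,A'\in\A\text{ and }A\subset G\subset A'.$$

Let $B_\alpha$, $b_\alpha$ and $f_\alpha$, for $\alpha<\cc$, enumerate $\powerw$, $\B$ and the permutations of $\omega$, respectively. We build an increasing chain of homomorphisms $h_\alpha:\A_\alpha\to\B$ with $|\A_\alpha|\leq|\alpha|+\omega$. The first is defined on the finite-cofinite algebra and vanishes on the finite sets. At limits we take unions. To pass from $h_\alpha$ to $h_{\alpha+1}$ we make three extensions, each justified by the criterion.
\begin{itemize}
\item[(i)] Add $B_\alpha$, with value $\bigvee\{h_\alpha(A):A\in\A_\alpha,\ A\subset B_\alpha\}$.
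\item[(ii)] Use $\MA$ to find a set $G$ that splits every infinite member of the current domain, and add it with value $b_\alpha$. This is possible because only finite members of that domain lie inside $G$ or inside its complement.
\item[(iii)] Apply Lemma \ref{generic} to the current homomorphism and $f_\alpha$, and add the resulting set $T_\alpha$ with value $1$. This is possible because, by (b), every member of the current domain that misses $T_\alpha$ has value $0$.
\end{itemize}

The union $h$ of the chain maps $\powerw$ onto $\B$. So for $\filt=h^{-1}(1)$, the set $K_\filt$ is homeomorphic to $X$. By (a), the sets $T_\alpha$ decrease modulo finite sets, and $T_\alpha\setminus B_\alpha$ is finite if $B_\alpha\in\filt$. Hence the $T_\alpha$ and the cofinite sets generate $\filt$. Since $\cc$ has uncountable cofinality, $K_\filt$ is a $P$-set. An infinite pseudointersection of the $T_\alpha$ would give a clopen copy of $\omega^*$ in $X$. This is impossible because $\omega^*$ is not ED, so the $T_\alpha$ form a tower.

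Finally, suppose that $x$ and $f_\alpha^*(x)$ both belong to $K_\filt$. Then $T_\alpha\cap f_\alpha^{-1}[T_\alpha]\in x$, and by (c), $f_\alpha$ is the identity on this set. Thus $f_\alpha^*(x)=x$, and Lemma \ref{types} applies.
\end{proof}

Relative to large cardinals, it is consistent that there is no coherent family on $\aleph_\omega$ \cite{CD}. So the proof of Corollary \ref{all} leaves the following open.

\begin{ques}
Is it provable in ZFC that every closed subspace of $\beta\omega$ is homeomorphic to a weak $P$-set of $\omega^*$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BFM} B. Balcar, R. Frankiewicz and C. Mills, \emph{More on nowhere dense closed $P$-sets}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. 28 (1980), 295--299.

\bibitem{Brian} W. Brian, \emph{The Borel partition spectrum at successors of singular cardinals}, arXiv:2210.11962.

\bibitem{CD} S. Clontz and A. Dow, \emph{Almost compatible functions and infinite length games}, Rocky Mountain J. Math. 48 (2018), no. 2.

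\bibitem{DowBN} A. Dow, \emph{$\beta\mathbb{N}$}, in: The work of Mary Ellen Rudin, Ann. New York Acad. Sci. 705 (1993), 47--66.

\bibitem{DowCopy} A. Dow, \emph{A non-trivial copy of $\beta\mathbb{N}\setminus\mathbb{N}$}, Proc. Amer. Math. Soc. 142 (2014), 2907--2913.

\bibitem{DH} A. Dow and R. Hern\'andez-Guti\'errez, \emph{Reversible filters}, arXiv:1601.04081.

\bibitem{DvM} A. Dow and J. van Mill, \emph{Many weak $P$-sets}, Topology Appl. 323 (2023), 108285.

\bibitem{Farah} I. Farah, \emph{Analytic quotients: theory of liftings for quotients over analytic ideals on the integers}, Mem. Amer. Math. Soc. 148 (2000), no. 702.

\bibitem{HvM} K. P. Hart and J. van Mill, \emph{Problems on $\beta\mathbb{N}$}, arXiv:2205.11204, version of October 2024.

\bibitem{Just} W. Just, \emph{Nowhere dense $P$-subsets of $\omega^*$}, Proc. Amer. Math. Soc. 106 (1989), 1145--1146.

\bibitem{Kos} P. Koszmider, \emph{On coherent families of finite-to-one functions}, J. Symbolic Logic 58 (1993), 128--138.

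\bibitem{KR} P. Koszmider and C. Rodr\'iguez-Porras, \emph{On automorphisms of the Banach space $\ell_\infty/c_0$}, arXiv:1501.03466.

\bibitem{KuSome} K. Kunen, \emph{Some points in $\beta N$}, Math. Proc. Cambridge Philos. Soc. 80 (1976), 385--398.

\bibitem{KuWeak} K. Kunen, \emph{Weak $P$-points in $N^*$}, Colloq. Math. Soc. J\'anos Bolyai 23, North-Holland, 1980, 741--749.

\bibitem{vM16} J. van Mill, \emph{Sixteen topological types in $\beta\omega-\omega$}, Topology Appl. 13 (1982), 43--57.

\bibitem{vMhand} J. van Mill, \emph{An introduction to $\beta\omega$}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 503--567.

\bibitem{RW} M. Rajagopalan and A. Wilansky, \emph{Reversible topological spaces}, J. Austral. Math. Soc. 6 (1966), 129--138.

\bibitem{Simon} P. Simon, \emph{Applications of independent linked families}, Colloq. Math. Soc. J\'anos Bolyai 41, North-Holland, 1985, 561--580.

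\bibitem{Tod} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
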